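\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\barEff}{\overline{\rm Eff}}

\title{Negative curves on the blow-up of the symmetric product of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $C$ be a very general complex curve of large genus. We determine the pseudo-effective cone of the blow-up of $C^{(2)}$ at a very general point, and show that this surface has exactly two negative curves. We do the same for very general hyperelliptic curves of large odd genus, blown up at a point of the antidiagonal, where there are exactly three. This answers two questions of Laface and Ugaglia in the negative. The main tool is a Nagata type theorem for points which are forced to lie on a given curve of a toric surface.
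\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 1$, and let $\tilde C^{(2)}$ be the blow-up of its symmetric product at a point $p\oplus q$, with exceptional curve $E$. Knowing the cone $\barEff(\tilde C^{(2)})$ amounts to knowing the ample classes of $C^{(2)}$ and all their Seshadri constants at $p\oplus q$. Laface and Ugaglia~\cite{LU} proved that this cone is not polyhedral in two cases: when $(C,p,q)$ is very general, and when $C$ has a hyperelliptic involution $\sigma$, $q=\sigma(p)$ and $p-q$ is not torsion. In genus one the reason is an infinite sequence of negative curves, found in~\cite{Ga}. They asked whether there are infinitely many negative curves in higher genus as well, for hyperelliptic and for general $C$~\cite[Questions~3.3 and~3.4]{LU}.

Nagata's conjecture has since been proved~\cite{OAI} (see also~\cite{Te}). By~\cite{CiKo,Ro} this determines the nef cone of $C^{(2)}$ itself for very general $C$ of genus at least $10$. Here we compute the whole cone of the blow-up.

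Write $x$ for the class of $\{p\oplus r\mid r\in C\}$, write $\Delta_+$ for the diagonal, and put $y=\frac12\Delta_+-x$. Then $x^2=1$, $x\cdot y=0$ and $y^2=-g$, so the classes
\[
 D_c:=x+cy-\sqrt{1-gc^2}\,E,\qquad |c|\leq 1/\sqrt g,
\]
have square zero. Since $D_c\cdot\Delta_+=2(1-gc)$, they can be nef only for $c\leq 1/g$.

\begin{introthm}\label{thm:1}
Let $(C,p,q)$ be very general, with $g$ sufficiently large. Then $D_c$ is nef for all $-1/\sqrt g\leq c\leq 1/g$, and these classes, together with $\Delta_+$ and $E$, generate $\barEff(\tilde C^{(2)})$. The only negative curves of $\tilde C^{(2)}$ are $\Delta_+$ and $E$.
\end{introthm}

In particular \emph{every} ample class $L$ on $C^{(2)}$ has Seshadri constant $\sqrt{L^2}$ at a very general point. The first irrational Seshadri constants were found only recently, see~\cite{LU2,Rol}.

In the hyperelliptic case we denote by $\Delta_-$ the strict transform of the antidiagonal $\{r\oplus\sigma(r)\mid r\in C\}$.

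\begin{introthm}\label{thm:2}
Let $(C,p)$ be a very general pointed hyperelliptic curve, with $g$ sufficiently large, and let $q=\sigma(p)$.
\begin{enumerate}
\item If $g$ is odd, then $D_c$ is nef for all $0\leq c\leq 1/g$, and these classes, together with $\Delta_+$, $\Delta_-$ and $E$, generate $\barEff(\tilde C^{(2)})$. The only negative curves are $\Delta_+$, $\Delta_-$ and $E$.
\item If $g$ is even, then $D_c$ is nef for all $0\leq c\leq 1/(g+2)$.
\end{enumerate}
\end{introthm}

For hyperelliptic curves of even genus the interval $1/(g+2)<c\leq 1/g$, and with it the finiteness of the set of negative curves, remains open. We have not computed the lower bound on $g$ in either theorem. The generality assumption of Theorem~\ref{thm:2} cannot be replaced by the non-torsion assumption of~\cite{LU}.

\begin{introthm}\label{thm:3}
For every $g\geq 2$ there is a pointed hyperelliptic curve $(C,p)$ of genus $g$, with $\sigma(p)-p$ non-torsion, such that the blow-up of $C^{(2)}$ at $p\oplus\sigma(p)$ has infinitely many negative curves.
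\end{introthm}

To prove Theorems~\ref{thm:1} and~\ref{thm:2} we let $C$ acquire nodes, as in~\cite{CiKo,Ro}. A rational limit does not suffice for small $c$, so we keep a normalization of genus one or two. We then reach an interpolation problem on a toric surface by passing to a normal cone and degenerating theta functions. This step, and the final interpolation on a triangle, are ideas of~\cite{OAI}.

The difficulty is that for $c>0$ the points created by the nodes all lie on the diagonal, and at $c=1/g$ they use up its whole degree. We distribute them among the components of a union of translated subtori, whose nodes we smooth at independent rates. The rates are real parameters, and we use them to turn the problem on each component into a triangle.

Section~\ref{sec:pre} collects three lemmas on limits of linear systems, and Section~\ref{sec:toric} contains the interpolation theorem. In Section~\ref{sec:sym} we study symmetric products and their nodal degenerations. Theorems~\ref{thm:2} and~\ref{thm:1} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:3} in Section~\ref{sec:cover}.

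\section{Preliminaries}\label{sec:pre}

We work over $\bC$. A \emph{negative curve} is an irreducible curve of negative self-intersection. Polygons are convex, with real vertices, and $|P|$ is the area of $P$.

Let $D$ be a real class on a smooth projective surface, of square zero and positive degree. Then $D$ is pseudo-effective, and if $D=D'+D''$ is its Zariski decomposition then $\operatorname{vol}(D)=D'^2=-D''^2$. Hence \emph{$D$ is nef as soon as it is not big}.

\begin{definition}
Let $0<w\leq h$. In coordinates $(z,u)$, a \emph{point of width $w$ and height $h$} at $(z_0,u_0)$ imposes, for each integer $k$, the condition that a function involves only monomials $(z-z_0)^i(u-u_0)^j$ with $i/w+j/h\geq k$. Its \emph{area} is $wh/2$.

A \emph{system} is a sequence of finite dimensional spaces $V_k$ of functions or sections, for $k$ sufficiently divisible, together with finitely many such points. It is \emph{null} if, for very general values of the parameters on which it depends, the subspace of $V_k$ satisfying the conditions has dimension $o(k^2)$.
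\end{definition}

These conditions are invariant under coordinate changes preserving the fibration $z=\text{const}$. For $w=h$ they just mean multiplicity at least $kh$. Rounding changes our dimensions by $O(k)$, and we mostly ignore it. We use two kinds of spaces.
\begin{itemize}
\item For a polygon $P$, the span $V_k(P)$ of the monomials $X^iU^j$, $(i,j)\in kP\cap\bZ^2$.
\item For points $y_i$ of a smooth projective curve $Y$ and concave piecewise linear functions $b_i$ on $[0,T]$, the \emph{graded} space
\[
 \bigoplus_{0\leq j\leq kT}u^j\,H^0\Bigl(Y,\sum_i\lfloor kb_i(j/k)\rfloor y_i\Bigr).
\]
The points of a graded system lie over points of $Y$ other than the $y_i$, and their $u$-coordinates are always free parameters.
\end{itemize}

We say that a system \emph{degenerates} to a second one if, for each $k$, along some sequence of parameters and after changes of coordinates, suitable bases of $V_k$ converge to independent elements of the second space, and the conditions converge to those of the second system. Ranks are lower semicontinuous, so a system which degenerates to a null one is null.

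The first lemma is the theta function limit of~\cite{OAI,Te}, with base points allowed. Put $Y_s=\bC^*/s^{\bZ}$, with $s\to0^+$. A point $a\in Y_s$ depending on $s$ has \emph{position} $\theta(a)\in\bR/\bZ$ if $-\log|a|/\log s\to\theta(a)$.

\begin{lemma}\label{lem:tate}
Let $p,q,y_i\in Y_s$, with $\theta(p)-\theta(q)\equiv\lambda$ and $\theta(y_i)\equiv\theta_i\in(0,1)$. Let $L_k$ be line bundles of degree $\lfloor k\varepsilon\rfloor$, and let $\mu_i\geq0$ be convex piecewise linear functions on $[0,H]$ with $\sum\mu_i\leq\varepsilon$. Then, near the point $1\in Y_s$, the spaces
\[
 \bigoplus_{0\leq j\leq kH}u^jH^0\Bigl(Y_s,L_k\bigl(j(q-p)-\textstyle\sum_i\lceil k\mu_i(j/k)\rceil y_i\bigr)\Bigr)
\]
degenerate to $V_k(P)$, where
\[
 P=\Bigl\{(\xi,t)\ \Big|\ 0\leq t\leq H,\ \ \textstyle\sum\theta_i\mu_i(t)\leq\xi-\lambda t\leq\varepsilon-\sum(1-\theta_i)\mu_i(t)\Bigr\}.
\]
The fiber over $1$ becomes the curve $X=1$.
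\end{lemma}
\begin{proof}
The sections of a line bundle of degree $d>0$ are the Laurent series $F=\sum c_nz^n$ with $F(sz)=\gamma z^{-d}F(z)$, for a constant $\gamma$. If $|\gamma|=s^a$, then $|c_{n+d}|=s^{n-a}|c_n|$. There is one basis element for each class of exponents modulo $d$. After division by its largest coefficient, only exponents in $[a,a+d]$ survive in the limit.

The number $a$ is additive under tensor products. For $\cO(q-p)$ we can take $a\to\lambda$, and for $L_k$ we can take $a\in[0,1]$. Finally let $\vartheta(z)=\prod_{n\geq0}(1-s^nz)\prod_{n\geq1}(1-s^n/z)$. The equation $\vartheta(z/y_i)$ of $y_i$, with $|y_i|=s^{-\theta_i+o(1)}$, has $d=1$ and $a\to-\theta_i$, and it tends to $1$ near $z=1$. Factoring out its powers gives the statement.
\end{proof}

For a concave function $b$ on $[0,T]$, let $b^*$ be its non-increasing rearrangement on $[0,T]$. It is concave and has the same integral.

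\begin{lemma}\label{lem:rearr}
Consider a graded system on $\pp^1$, with functions $b_0,b_1,\dots$. Let $o_i$ be integers such that $\sum o_i\geq0$ and $b_i(t)+o_it$ is non-increasing for all $i\neq0$. Then the system degenerates to the one in which $b_0$ is replaced by $(b_0+o_0t)^*-o_0t$.
\end{lemma}
\begin{proof}
Multiplying $u$ by a rational function, we replace each $b_i$ by $b_i+o_it$, and add a new point with the non-increasing function $-(\sum o_i)t$. So we may assume that all $o_i$ vanish. Substitute $u=1+su'$ and let $s\to0$, keeping the $u'$-coordinates of the points fixed. The substitution preserves the conditions at $y_i$ for $i\neq0$, because $b_i$ is non-increasing. At $y_0$, the coefficient of a pole of order $n$ lies in $u^{j_1}\bC[u]_{\leq j_2-j_1}$, where $[j_1,j_2]$ is the set of $j$ with $kb_0(j/k)\geq n$. This space tends to $\bC[u']_{\leq j_2-j_1}$, which is the condition given by $b_0^*$.
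\end{proof}

The last lemma is a form of the triangle interpolation in~\cite{OAI}, see~\cite[\S2]{Te}.

\begin{lemma}\label{lem:triangle}
Consider points of height $h$ and widths $w_i$, at $(X_i,1)$ for distinct $X_i\in\bC^*$, and put $W=\sum w_i$. Let $T\geq h$ and let $P$ be the triangle with vertices $(0,0)$, $(hW/T,0)$, $(W,T)$. Then $V_k(P)$, with these points, is null.
\end{lemma}
\begin{proof}
The longest vertical chord of $P$ has length $h$, and the projection of $P$ to the first axis has length $W$. Hence, if $(U-1)^jF$ lies in $V_k(P)$, then $j\leq kh$ and the exponents of $F(X,1)$ lie in a fixed interval of length $W(k-j/h)$. The conditions force $F(X,1)$ to vanish at $X_i$ to order at least $w_i(k-j/h)$. So each $j$ contributes at most one dimension.
\end{proof}

\section{Interpolation on toric surfaces}\label{sec:toric}

\begin{notation}
Let $P$ be a polygon with at most $v$ vertices, and put $r=20(v+1)$. Let $d_j\in\bZ^2$ be primitive vectors, indexed by $J=J_1\sqcup J_2$, where $r_1:=|J_1|\in\{r,r+1\}$ and $r_2:=|J_2|=r$. Put
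\[
 Q=\sum_{j\in J}[0,d_j],\qquad P_t=\{z\mid z+tQ\subseteq P\},\qquad T=\max\{t\mid P_t\neq\emptyset\},
\]
and, for $0\leq t\leq T$,
\[
 b_j^\pm(t)=\max_{z\in P_t}\bigl(\pm\det(z,d_j)\bigr),\qquad
 \varphi_j=b_j^++b_j^-,\qquad a_j=\int_0^T\varphi_j\,dt.
\]
\end{notation}

The functions $b_j^\pm$ are concave and piecewise linear. Each has at most $v$ breaks, since a break occurs only when an edge of $P_t$ disappears. From $P_{t+s}+sQ\subseteq P_t$ we get
\begin{equation}\label{eq:slope}
 \varphi_j'\leq-\sum_{i\in J}|\det(d_i,d_j)|.
\end{equation}
Moving the edges of $P_t$ shows that $-\frac d{dt}|P_t|$ is twice the mixed area of $P_t$ and $Q$, which is $\sum\varphi_j(t)$. Therefore $\sum a_j=|P|$.

\begin{proposition}\label{prop:main}
Consider points of height $h\leq T$ and total area $|P|$, divided into groups indexed by $J$. Let $A_j$ be the area of the $j$-th group, and put $F_j=2(A_j-a_j)/T^2$. Assume that there is a number $f$ such that $|\det(d_i,d_j)|\geq2f+2$ for all $(i,j)\in J_1\times J_2$, and
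\begin{equation}\label{eq:dev}
 \sum_{j\in J_1}|F_j+r_2f|+\sum_{j\in J_2}|F_j-r_1f|+2r_1r_2<f.
\end{equation}
Then $V_k(P)$, with these points, is null in each of the following cases.
\begin{enumerate}
\item All widths equal $h$, and the points are very general in the torus.
\item The points are very general on the curve $X=1$, and the number of points in the $j$-th group is at most the second coordinate of $d_j$.
\end{enumerate}
\end{proposition}
\begin{proof}
We regard $J_1\times J_2$ as the edge set of a complete bipartite graph. A \emph{flow} is a choice of numbers $f_e\in(0,2f)$, one for each edge, such that $\sum_{e\ni j}f_e$ equals $-F_j$ for $j\in J_1$ and $F_j$ for $j\in J_2$.

\emph{Step 1: there are many flows.}
Reserve for each vertex $2v+2$ of its edges, so that no edge is reserved twice and each vertex meets fewer than $r/2$ reserved edges. For instance, number $r$ vertices on each side modulo $r$, give to each vertex $i$ its edges to $i+1,\dots,i+2v+2$, and give any $2v+2$ edges to the possible extra vertex. The unreserved edges form a connected spanning graph, and we fix a spanning tree in it.

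Assign arbitrary values in $[f,f+1)$ to the reserved edges, and the value $f$ to the other edges outside the tree. Since $\sum F_j=0$, the equations of a flow determine the values on the tree. These differ from $f$ by at most the left hand side of~\eqref{eq:dev}. So every choice of reserved values extends to a flow.

\emph{Step 2: an auxiliary curve.}
Write $d_j=(n_j,M_j)$, let $G_j=X^{n_j}U^{M_j}-\alpha_j$ with $\alpha_j$ general, and let $Z_j\cong\bC^*$ be its zero set. The union of the $Z_j$ is nodal. Its nodes can be smoothed independently by Laurent polynomials with Newton polygon $Q$. Indeed, when $d_i$ and $d_j$ are independent, $Z_i\cap Z_j$ is a coset of a finite group, all of whose characters are represented by lattice points of $[0,d_i]+[0,d_j]$. Multiplying by $\prod_{l\neq i,j}G_l$, we find polynomials in $V_1(Q)$ with arbitrary values on $Z_i\cap Z_j$, vanishing at the other nodes.

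For each edge $e=(i,j)$ choose a node $z_e\in Z_i\cap Z_j$. Given a flow, we obtain polynomials $G_s\to\prod G_j$, for $s\to0^+$, whose zero set has local equation $zz'=s^{1/f_e}$ near $z_e$ and keeps all the other nodes. It is irreducible. Let $Y_s$ be its smooth projective model. It has two points outside the torus for each $j$, which tend to the two ends of $Z_j$.

Choose distinct points on $Z_j$, as many as there are in the $j$-th group. In case (2) take them among the $M_j$ points where $Z_j$ meets $X=1$ transversally. Choose points of $Y_s$ tending to them, in case (2) again on $X=1$. For fixed $s$, let the points of our system approach these points of $Y_s$, and rescale the coordinate $G_s$ at the same rate. Call the rescaled coordinate $u$. In case (2) we use $X$ as the other coordinate. In both cases the limits of the points have arbitrary $u$-coordinates.

If $G_s^lF\in V_k(P)$, then $F\in V_k(P_{l/k})$, and after normalization $G_s^lF$ tends to $u^lF|_{Y_s}$. So our system degenerates to the graded system on $Y_s$ which has the functions $b_j^\pm$ at the points outside the torus.

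\emph{Step 3: separating the components.}
Now let $s\to0$. Along the $Z_j$ with $j\in J_2$ keep the coordinate $u$. Along those with $j\in J_1$ put $u=u'/s$ and multiply all sections by $s^{kT}$. Keep the points fixed in these coordinates. Thus a coefficient $F$ of $u^l$ is normalized so that $F$ is bounded on the second family and $s^{kT-l}F$ on the first, and not all the limits vanish.

On the annulus $zz'=s^{1/f_e}$, with $z$ the coordinate of the second family, write $F=\sum c_nz^n$. Cauchy's estimates at the two ends give
\[
 c_n=O(1),\qquad c_ns^{n/f_e+kT-l}=O(1).
\]
Hence at $z_e$ the limit has a pole of order at most $f_e(kT-l)$ on the second family, and a zero of order at least $f_e(kT-l)$ on the first.

The system therefore degenerates to a direct sum of graded systems $\mathcal S_j$ on $\overline Z_j=\pp^1$. The system $\mathcal S_j$ has the points of the $j$-th group, the functions $b_j^\pm$ at $\infty$ and $0$, and the function $\mp f_e(T-t)$ at $z_e$ for each $e\ni j$, with the minus sign for $j\in J_1$. The sum of its functions has integral $a_j+F_jT^2/2=A_j$.

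\emph{Step 4: choosing the flow.}
It remains to show that the values on the edges reserved for $j$ can be chosen so that $\mathcal S_j$ is null, whatever the rest of the flow. As the $\alpha_i$ with $i\neq j$ vary, the points $z_e$ move independently on $Z_j$. So we may send them to $0$ or $\infty$ one at a time, which adds their functions to the function already there.

We will apply Lemma~\ref{lem:rearr} several times, with $y_0\in\{0,\infty\}$, with some $o_0\geq-b_0'(0)$, and with $o_i=\lfloor-b_i'(0)\rfloor$ for $i\neq0$. If $j$ has $n$ edges, then at the start $\sum_i-b_i'(0)\geq2n$, by~\eqref{eq:slope} and $f_e<2f$. None of our operations decreases this sum, and there are at most $n+2$ functions. Hence the condition $\sum o_i\geq0$ always holds.

Suppose that the function at $0$ or at $\infty$ has a break. Send a reserved point $z_e$ there, and call the resulting function $b$. Choose $f_e\in[f,f+1)$ so that $o_0=(b(0)-b(T))/T$ is an integer. Then $b+o_0t$ has the same value at $0$ and at $T$. The breaks of its rearrangement correspond to the values at its breaks other than the maximum. So Lemma~\ref{lem:rearr} lowers the number of breaks, and it does not change $b(T)$. After using at most $2v$ reserved edges, all the functions are affine, and the sum of their values at $T$ is still $\varphi_j(T)\geq0$.

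Send another reserved point to $\infty$. Choose its value so that the resulting function $b$ admits an integer $o_0$ for which $b+o_0t$ has slope $\varphi_j(T)/T$. Lemma~\ref{lem:rearr} reverses this slope and lowers $b(T)$ by $\varphi_j(T)$. Now the sum of the functions vanishes at $T$.

Finally, send one more reserved point to $0$ and all the remaining $z_e$ to $\infty$. We obtain the space of a triangle with horizontal base, height $T$ and area $A_j=hW/2$, where $W$ is the total width of the group. The last reserved value lets us prescribe the slope of the function at $0$ modulo $\bZ$. So, up to a translation and an integral shear, we can obtain the triangle of Lemma~\ref{lem:triangle}. Placing all the points at $u=1$, we conclude that $\mathcal S_j$ is null.
\end{proof}

\begin{corollary}\label{cor:general}
For each $v$ there is a constant $\kappa(v)$ with the following property. Let $P$ have at most $v$ vertices and area $Nh^2/2$, and assume that, in some basis of $\bZ^2$, it contains a translate of $[0,\kappa(v)h]^2$. Then $V_k(P)$, with $N$ very general points of width and height $h$, is null.
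\end{corollary}
\begin{proof}
Take $r_1=r$, $f=2r^2+2r+1$, and $d_j=(1,0)$ on $J_1$, $d_j=(1,2f+2)$ on $J_2$. If $\kappa(v)$ is large, then $T\geq h$. By~\eqref{eq:slope} the numbers $a_j\mp rfT^2/2$, with the minus sign on $J_1$, are positive. Round them to multiples $A_j$ of $h^2/2$, keeping their sum. Then $|F_j\pm rf|\leq1$, so that~\eqref{eq:dev} holds.
\end{proof}

In the next statement the inequality $Nh\leq H'$ may be an equality. The points can then use up the whole degree of the curve $X=1$.

\begin{corollary}\label{cor:collinear}
Let $N$ be larger than a suitable absolute constant. Consider $N$ points of height $h$ and total area $A$, all but at most one of width $h$. Let $\varepsilon,H,H'$ be positive numbers with
\[
 Nh\leq H'\leq H\leq H'+h,\qquad \varepsilon H-h^2\leq A\leq\varepsilon H.
\]
Then there is an irrational $\lambda\in(\frac13,\frac23)$ with the following property. Let $P$ be a polygon of area $A$, with at most six vertices, contained in
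\[
 P^0=\{(\xi,t)\mid0\leq t\leq H,\ 0\leq\xi-\lambda t\leq\varepsilon\}.
\]
Assume that $P$ contains the base of $P^0$ and a point $(\xi,H')$ with $\frac\varepsilon3\leq\xi-\lambda H'\leq\frac{2\varepsilon}3$. Then $V_k(P)$, with the points very general on $X=1$, is null.
\end{corollary}
\begin{proof}
Take $v=6$. We fix a large constant $f$, and then take $N$ large with respect to $f$. Put $M=\lfloor H'/h\rfloor\geq N$, and choose $r_1$ so that $K=r_1+r_2$ has the parity of $M$. Choose an irrational $M_*$ with $|KM_*-(M+4fr_1-2fr_2)|<1$. There are odd integers $M_j$, with sum $M$, such that
\[
 |M_j-M_*+4f|\leq3\quad(j\in J_1),\qquad|M_j-M_*-2f|\leq3\quad(j\in J_2).
\]
Put
\[
 d_j=\Bigl(\frac{M_j+1}2,M_j\Bigr),\qquad\lambda=\frac12+\frac1{2M_*},\qquad
 \omega_j=\Bigl|\frac{M_j+1}2-\lambda M_j\Bigr|=\frac{|M_j-M_*|}{2M_*}.
\]
The $d_j$ are primitive, and $|\det(d_i,d_j)|=|M_i-M_j|/2\geq2f+2$ on $J_1\times J_2$.

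We have $\omega_j/M_j=O(f/M^2)$, while $\varepsilon/H\geq A/H^2\geq(N-1)/(2(M+2)^2)$. So $\omega_j/M_j\leq\varepsilon/(3H)$ for large $N$. It follows that the translate of $(H'/M)Q$ with top vertex $(\xi,H')$ lies in the triangle spanned by this point and the base of $P^0$. Hence
\[
 h\leq H'/M\leq T\leq T_0:=H/M,\qquad T_0/T=1+O(1/M).
\]

Put $\omega=\sum\omega_j$. For $t\leq T_0$, the parallelogram $P^0_t$ has height $H-tM$ and base $\varepsilon-t\omega$. So the analogue of $a_j$ for $P^0$ is
\[
 a_j^0=\int_0^{T_0}\bigl(M_j(\varepsilon-t\omega)+\omega_j(H-tM)\bigr)dt
 =\varepsilon H\frac{M_j}M+\frac{T_0^2}2(M\omega_j-\omega M_j).
\]
Since $P\subseteq P^0$ we have $a_j\leq a_j^0$, and $\sum(a_j^0-a_j)=\varepsilon H-A\leq h^2$.

Divide the points into groups whose sizes are roundings of $NM_j/M$. These sizes are at most $M_j$, and $|A_j-\varepsilon HM_j/M|\leq2h^2$. Thus, with errors bounded independently of $f$ once $N$ is large,
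\[
 F_j=\omega M_j-M\omega_j+O(1)=\frac12\Bigl(\sum_i|M_i-M_*|-K|M_j-M_*|\Bigr)+O(1).
\]
This is $-r_2f+O(1)$ on $J_1$ and $r_1f+O(1)$ on $J_2$. So~\eqref{eq:dev} holds for large $f$, and Proposition~\ref{prop:main}(2) applies.
\end{proof}

\section{Symmetric product of a curve}\label{sec:sym}

Let $C_p\subseteq\tilde C^{(2)}$ be the strict transform of $\{p\oplus r\mid r\in C\}$, which we identify with $C$. The curves $C_p$ and $C_q$ are disjoint and have class $x-E$. The normal bundle of $C_p$ is $\cO(p-q)$. Every line bundle on $C^{(2)}$ whose class lies in the span of $x,y$ pulls back to $C\times C$ as $(L\boxtimes L)(b\Delta)$, where $\Delta$ is the diagonal and $b$ is the coefficient of $y$. Its restriction to $C_p$ is $L(bp)$.

For $C$ very general, or very general hyperelliptic, the classes $x,y,E$ span the N\'eron--Severi space~\cite[\S2]{LU}. In the hyperelliptic case $\Delta_-\equiv x-y-E$.

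\begin{lemma}\label{lem:cone}
In Theorem~\ref{thm:1} and in Theorem~\ref{thm:2}(1), the nefness of the classes $D_c$ implies the other assertions.
\end{lemma}
\begin{proof}
We show that the cone spanned by the proposed generators contains the positive light cone. Put $m_c=\sqrt{1-gc^2}$. The light cone is spanned by the classes $D_c$ and $D_c+2m_cE$, so it is enough to consider the $D_c$. If $c>1/g$, put $\alpha=(1-c)g/(g-1)\in(0,1)$. Then
\[
 D_c=\alpha D_{1/g}+\tfrac{1-\alpha}2\Delta_++(\alpha m_{1/g}-m_c)E,\qquad
 \alpha^2m_{1/g}^2-m_c^2=\frac{(gc-1)^2}{g-1}\geq0.
\]
If $c<0$ in the hyperelliptic case, then $D_c=|c|\Delta_-+(1-|c|)D_0+(1-m_c)E$.

An irreducible curve other than the listed ones meets all the generators non-negatively. So it is non-negative on the light cone, and therefore belongs to it.
\end{proof}

The next degeneration is that of~\cite{CiKo,Ro}. We need it for both signs of $c$.

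\begin{proposition}\label{prop:nodal}
Let $c\neq0$ be rational, with $gc^2\leq1$. Let $C'$ be a curve of genus $g-N$, with distinct points $p,q,r_1,r_1',\dots,r_N,r_N'$. Consider the sections of $kD$ on $\tilde C'^{(2)}$, where $D=x+cy-\sqrt{1-gc^2}\,E$, whose pullback to $C'\times C'$ has multiplicity at least $k|c|$
\begin{itemize}
\item at the points $(r_i,r_i')$, if $c<0$;
\item at the points $(r_i,r_i)$ and $(r_i',r_i')$, if $c>0$.
\end{itemize}
If this system is null, then $D_c$ is nef for very general $(C,p,q)$ of genus $g$.

Assume instead that $C'$ has genus one, $q=\sigma(p)$ and $r_i'=\sigma(r_i)$. If the system of $\sigma$-invariant sections is null, then $D_c$ is nef for very general hyperelliptic $(C,p,\sigma(p))$ of genus $g$.
\end{proposition}
\begin{proof}
Glue each $r_i$ to $r_i'$, and take a smoothing $\mathcal C$ over $\bC[[t]]$ with regular total space and with sections extending $p,q$. Put $B=\frac12k(1-c)(p+q)$. Sections of $k(x+cy)$ on the generic fiber are symmetric rational functions $F$ on $C\times C$ with
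\[
 \operatorname{div}F+kc\Delta+B\times C+C\times B\geq0.
\]
The special fiber of $\mathcal C\times_{\bC[[t]]}\mathcal C$ is integral. So the space of sections of $kD_c$ specializes to a space of the same dimension of sections of $kD$.

At the pair formed by a node and itself, the total space is the quadric cone $\xi\xi'=\eta\eta'$. There $\cO(-\Delta)$ is generated by $\xi-\eta$ and $\xi'-\eta'$, while $\cO(\Delta)$ is generated by $1$ and $\eta/(\xi-\eta)=\xi'/(\eta'-\xi')$. For $n>0$, products of $n$ generators generate $\cO(\mp n\Delta)$. On the branch with coordinates $(\xi,\eta')$, the sections of $\cO(-n\Delta)$ restrict to $(\xi,\eta')^n$. On the branch with coordinates $(\xi,\eta)$, those of $\cO(n\Delta)$ restrict to $(\xi-\eta)^{-n}(\xi,\eta)^n$, and similarly for $(\xi',\eta')$. These are the stated conditions. By semicontinuity $D_c$ is not big for very general $(C,p,q)$, and so it is nef.

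In the second case write $C'$ as $w^2=f_4(z)$, with $p,q$ at infinity. Use the smoothing $w^2=f_4(z)\prod_i((z-z(r_i))^2-t)$. Invariant sections specialize to invariant ones, and if $D_c$ were big its invariant sections would grow quadratically.
\end{proof}

We need some information on the curves of $\tilde C'^{(2)}$ when $C'$ has genus one or two.

\begin{lemma}\label{lem:g1}
Let $C'$ have genus one, with $p-q$ non-torsion. For each $n\geq0$ there is an irreducible curve
\[
 \Gamma_n\equiv2n^2x+2ny-(2n^2-1)E,
\]
and $\Gamma_n^2=-1$, $\Gamma_n\cdot\Gamma_{n+1}=\Gamma_n\cdot C_p=1$. The point $\Gamma_n\cap C_p$ is $p+(n^2+n-1)(p-q)$ up to $2$-torsion. For $n=1$ it is exactly $2p-q$.
\end{lemma}
\begin{proof}
These are the curves of~\cite{Ga}, that is, the pullbacks of the curves in~\cite[Proposition~4.9]{LU}. Let $\sigma$ be the involution $r\mapsto p+q-r$. Being negative, $\Gamma_n$ is $\sigma$-invariant. Its restriction to $C_p$ is thus $L(2np-(2n^2-1)q)$, where $L$ is $\sigma$-invariant of degree $2n^2-2n$. So $L=\cO((n^2-n)(p+q))$ up to $2$-torsion, which gives the formula. The curve $\Gamma_1$ is the strict transform of $\{r\oplus(r+p-q)\mid r\in C'\}$.
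\end{proof}

\begin{lemma}\label{lem:g2}
Let $(C',p,q)$ be very general of genus two. If $c<0$ and $8c^2\leq\varepsilon\leq\frac14$, then $x+cy-(1-\varepsilon)E-tC_p$ is nef for $0\leq t\leq\frac12$.
\end{lemma}
\begin{proof}
The class has degree $\varepsilon$ on $C_p$ and $C_q$. Let $\Gamma\equiv ax+by-(a-e)E$ be another irreducible curve, so that $a\geq0$ and $e=\Gamma\cdot C_p\geq0$.

If $e=0$, then $a>0$ and $\cO(\Gamma)$ is trivial on $C_p$ and on $C_q$. Comparing the two restrictions gives $(a+b)(p-q)\sim0$, so $\Gamma\equiv a(x-y-E)$. Then $\Gamma$ meets the antidiagonal, of class $x-y$, negatively. So it equals the antidiagonal, which is impossible because the classes differ.

Thus $e\geq1$. The degree of our class on $\Gamma$ is
\[
 (1-t-\varepsilon)e+\varepsilon a-2cb\geq\sqrt{\varepsilon ae}-2cb.
\]
This is non-negative if $b\geq0$. The canonical class is $x-y+E$, so adjunction gives $2b^2\leq2ae+2a+2b+2-e-e^2$. If $b<0$ we get $b^2\leq2ae$, and hence $2cb\leq\sqrt{8c^2ae}\leq\sqrt{\varepsilon ae}$.
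\end{proof}

\section{Proof of Theorems~\ref{thm:2} and~\ref{thm:1}}\label{sec:proof}

By Lemma~\ref{lem:cone}, and since the nef cone is closed, it is enough to prove that $D_c$ is nef for the rational $c\neq0$ in the stated ranges. Put $\varepsilon=1-\sqrt{1-gc^2}$, so that
\[
 2\varepsilon-\varepsilon^2=gc^2,\qquad gc^2/2\leq\varepsilon\leq gc^2,\qquad D\cdot C_p=\varepsilon.
\]

\begin{proof}[Proof of Theorem~\ref{thm:2}, and of Theorem~\ref{thm:1} for $c>0$]
We apply Proposition~\ref{prop:nodal} with $C'$ of genus one and $N=g-1$. Then $D^2=Nc^2$, and $\varepsilon\leq c$ because $c\leq1/g$. We treat the two theorems together, putting $\rho=1$ for Theorem~\ref{thm:1} and $\rho=\frac12$ for Theorem~\ref{thm:2}.

\emph{The Zariski decomposition of $D-tC_p$.}
Put
\[
 t_n=D\cdot\Gamma_n=1-\varepsilon-2nc+2n^2\varepsilon\geq1-\varepsilon-1/g>0.
\]
We have $t_1\leq t_0$. Let $n\geq1$ be the first positive index at which $t_n$ is minimal, and let $n'\in\{n-1,n+1\}$ be a neighbor with the smaller value. Put $H_0=(t_n+t_{n'})/2$ and $\beta=H_0-t_n$. The second difference of the sequence is $4\varepsilon$, so $0\leq\beta\leq\varepsilon$.

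The class $\Gamma_n+\Gamma_{n'}$ is nef of square zero, so $D-tC_p$ is not pseudo-effective for $t>H_0$. For $t\leq H_0$ every effective divisor in this class contains $(t-t_n)_+\Gamma_n$. The residual class $D-tC_p-(t-t_n)_+\Gamma_n$ has degree $\varepsilon-(t-t_n)_+$ on $C_p$, and the derivative of its square is $-2$ times this degree. At $t=H_0$ it is orthogonal to $\Gamma_n$ and $\Gamma_{n'}$, so it has square zero. Therefore
\begin{equation}\label{eq:area}
 \varepsilon H_0-\beta^2/2=Nc^2/2.
\end{equation}

\emph{Degeneration to the normal cone of $C_p$.}
For Theorem~\ref{thm:1} we move all the points $r_i,r_i'$ towards $p$. For Theorem~\ref{thm:2} we move the $r_i$ towards $p$ and forget the conditions at the $r_i'$. In both cases $2\rho N$ points move independently.

Let $\zeta$ be a coordinate at $p$. Near $p\oplus p$ use the coordinates $z=\zeta_1+\zeta_2$ and $\pi=\zeta_1\zeta_2$, so that $C_p=\{\pi=0\}$ and $\Delta_+=\{z^2=4\pi\}$. Put $\pi=s^2u$. The condition given by a point with $\zeta=\pm s\sqrt{u_0}$, where $u_0\neq0$, is the ideal generated by
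\[
 (z\mp2s\sqrt u)^i(u-u_0)^j,\qquad2i+j\geq kc.
\]
As $s\to0$ it tends to a point of width $c/2$ and height $c$ at $(0,u_0)$. For a pair of points with opposite signs, the first factor is replaced by $(z^2-4s^2u)^i$, and the limit is a point of width and height $c$. Pairing as many points as possible, we obtain $N'=\lceil\rho N\rceil$ points of height $c$ and total area $A=\rho Nc^2/2$. All but at most one have width $c$. They lie over $p\in C_p$, with arbitrary $u$-coordinates.

A section vanishing to order $j$ along $C_p$ tends, after normalization, to $u^j$ times a section of $(kD-jC_p)|_{C_p}$. A $\sigma$-invariant section vanishes to the same order along $C_q$. So the limit is contained in a space as in Lemma~\ref{lem:tate}, with
\[
 H=\rho H_0,\qquad y_1=\Gamma_n\cap C_p,\qquad\mu_1(t)=(t/\rho-t_n)_+.
\]

\emph{Degeneration to a polygon.}
Take $C'=Y_s$, $p=1$ and $q=s^\lambda$, with $\lambda\in(\frac13,\frac23)$ irrational. Then $p-q$ is not torsion. By Lemma~\ref{lem:g1}, along a sequence of values of $s$, the point $y_1$ has an irrational position $\theta_1\in(0,1)$, which equals $\lambda$ if $n=1$.

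Lemma~\ref{lem:tate} gives a polygon $P\subseteq P^0$ with at most six vertices, containing the base of $P^0$, and the $N'$ points lie on $X=1$. By~\eqref{eq:area} we have $|P|=A$ and $0\leq\varepsilon H-A\leq c^2$. If $n=1$, then $P$ contains $(\lambda H+\theta_1\varepsilon,H)$, and we put $H'=H$. If $n\geq2$, we put $H'=H-\varepsilon$, and $P$ contains the whole slice of $P^0$ at this height. To apply Corollary~\ref{cor:collinear}, which also dictates the choice of $\lambda$, it remains to check that $N'c\leq H'$.

If $n\geq2$, then $t_2<t_1$, that is $3\varepsilon<c$. By~\eqref{eq:area} we get $H\geq\frac32\rho Nc$, which is enough for large $g$.

Let $n=1$ and $\rho N\in\bZ$. We need $H_0\geq Nc$. If $2\varepsilon\leq c$, this follows from~\eqref{eq:area}. If $2\varepsilon>c$, then $t_0<t_2$, and
\[
 H_0=(t_0+t_1)/2=1-c\geq(g-1)c,
\]
precisely because $c\leq1/g$.

The last case is $n=1$ in Theorem~\ref{thm:2}(2), where we need $H_0\geq gc$. Here $2\varepsilon=gc^2+\varepsilon^2\leq(g+1)c^2\leq c$. Substituting once more,
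\[
 2\varepsilon/c\leq(g+\tfrac14)c\leq(g+\tfrac14)/(g+2)\leq(g-1)/g,
\]
and~\eqref{eq:area} gives $H_0\geq gc$. In all cases the system is null, and $D_c$ is nef.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1} for $c<0$]
Now the conditions of Proposition~\ref{prop:nodal} are $N$ very general points $r_i\oplus r_i'$ of width and height $h=|c|\leq1/\sqrt g$.

If $\varepsilon>\frac14$, take $C'=\pp^1$ and $N=g$. Then $C'^{(2)}=\pp^2$ and $y\equiv0$. The space of sections is $V_k(P)$, where $P=\{\xi,t\geq0,\ 1-\varepsilon\leq\xi+t\leq1\}$. This trapezoid has area $gh^2/2$ and contains a square of side $\frac18$. Corollary~\ref{cor:general} applies for large $g$.

If $\varepsilon\leq\frac14$, take $(C',p,q)$ very general of genus two and $N=g-2$, so that $D^2=Nh^2$. Let $[0,H]$ be the interval on which $D-tC_p$ is pseudo-effective. The negative part $\sum\mu_i(t)\Gamma^{(i)}$ of its Zariski decomposition increases with $t$. The Picard rank is $3$, so it has at most two components. The $\mu_i$ are convex and piecewise linear, with breaks only where a new component enters (see~\cite[\S6.2]{LM} and~\cite{KLM}). By Lemma~\ref{lem:g2}, for $g\geq16$ they vanish on $[0,\frac12]$. Differentiating the square of the positive part gives
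\[
 \int_0^H\Bigl(\varepsilon-\sum_i\mu_i(t)\,\Gamma^{(i)}\cdot C_p\Bigr)dt=Nh^2/2.
\]
These numerical data are the same for all very general $(C',p,q)$.

Let the $N$ points approach general points of $C_p$, and rescale the normal coordinate. The limit lies in the graded space on $C'$ whose $j$-th piece consists of the sections of $(kD-jC_p)|_{C_p}$ vanishing on $\sum k\mu_i(j/k)\Gamma^{(i)}|_{C_p}$. The points remain general.

Next let $C'$ tend to a union of two elliptic curves $Y\cup Y'$ meeting at one point, with $p,q$ tending to prescribed points of $Y$. Normalize sections so that they have non-zero limits on $Y$. For a family of divisors on $C'$, these limits are sections of the limit divisor on $Y$, in which the points tending to $Y'$ are replaced by the node. So we obtain a graded space of the same numerical type on $Y$, with $(Y,p,q)$ arbitrary.

Finally take $Y=Y_s$ and $\theta(p)-\theta(q)=1/\ell$, where $\ell=\lceil\varepsilon^{-1/2}\rceil$. Along a subsequence the finitely many base points have positions, and after a translation of $Y_s$ none of them has position $0$. Lemma~\ref{lem:tate} gives a polygon $P$ of area $Nh^2/2$, with at most eight vertices, which contains
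\[
 \{(\xi,t)\mid0\leq t\leq\tfrac12,\ 0\leq\xi-t/\ell\leq\varepsilon\}.
\]
In the basis $(0,1),(1,\ell)$ of $\bZ^2$, this parallelogram contains a square of side $\sqrt\varepsilon/4\geq h\sqrt{g/32}$. Corollary~\ref{cor:general} applies for large $g$, and $D_c$ is nef.
\end{proof}

\section{Covers of an elliptic curve}\label{sec:cover}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $C'$ be a genus one curve $w^2=f_4(z)$ whose two points at infinity $p',q'$ have non-torsion difference. Let $R$ be a polynomial of degree $d\geq2$, and let $C$ be the smooth model of $w^2=f_4(R(z))$. If no critical value of $R$ is a root of $f_4$, then $C$ has genus $2d-1$. If exactly one critical point of $R$ maps to a root of $f_4$, and it is simple, then $C$ has genus $2d-2$. So every $g\geq2$ occurs.

The map $C\to C'$ has degree $d$ and is totally ramified at the points at infinity $p$ and $\sigma(p)$. Their difference maps to $\pm(p'-q')$, so it is not torsion. The finite map $C^{(2)}\to C'^{(2)}$ has $p\oplus\sigma(p)$ as the only point over $p'\oplus q'$, and there it has the form $(\xi,\eta)\mapsto(\xi^d,\eta^d)$. Hence it lifts to a finite map $\tilde C^{(2)}\to\tilde C'^{(2)}$. The pullback of each curve $\Gamma_n$ of Lemma~\ref{lem:g1} has negative square, so it contains a negative curve. These curves have distinct images, so they are distinct.
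\end{proof}

\begin{question}
Is the number of negative curves finite for very general $(C,p,q)$, and for very general hyperelliptic $(C,p,\sigma(p))$, in every genus $g\geq2$?
\end{question}

\end{document}
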